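\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\ev}{\widehat e_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Return to equilibrium in a Poiseuille flow]{A short proof of the return to equilibrium\\ of an elliptic body in a Poiseuille flow}
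\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonheure, Hillairet, Patriarca and Sperone proved that a spring-mounted ellipse in a slow Poiseuille flow stays away from the channel walls and returns to rest, even for large initial data. We give a short, self-contained proof. Both conclusions follow from the decay of one Lyapunov functional. Its singular part is an explicit weighted integral of the inverse gap width, and an exact integration by parts replaces the asymptotic analysis of the Stokes problem. The convergence is exponential, and the admissible pressure drop depends on the data only through their energy. We also show that a sign condition on the restoring force at the walls, which is used in the original proof, cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A body held by springs in a viscous stream is a basic model of flow-induced vibration. If the stream is slow, viscosity should bring the body to rest even though the springs are undamped. In a channel, however, a large perturbation may throw the body close to a wall, where the fluid domain degenerates. One has to show that it comes back. Bonheure, Hillairet, Patriarca and Sperone \cite{BHPS} did this for an ellipse that translates across the channel and rotates. The purpose of this paper is to simplify their proof.

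\subsection{Model}
We use the dimensionless variables of \cite{BHPS}. The channel is $A=\R\times(-L,L)$ with $L>2$. Fix $0<e<1$ and let $\mathsf R_\theta$ be the rotation of angle $\theta$. In the position $q=(h,\theta)$, the body and the fluid occupy
\[
B(q)=h\ev+\mathsf R_\theta\{x_1^2+x_2^2/e^2\le1\},\qquad \Omega(q)=A\setminus B(q).
\]
The half-height of the body and its distance to the walls are
\[
b(\theta)=\sqrt{\sin^2\theta+e^2\cos^2\theta},\qquad \dd(q)=L-|h|-b(\theta),
\]
and $\cA=\{q\in\R^2:\dd(q)>0\}$ is the set of admissible positions. The Poiseuille flow with pressure drop $p\ge0$ is $v_p=\frac p2(L^2-x_2^2)\widehat e_1$. With $\Sigma=\nabla U+\nabla U^\top-\pi\mathbb I$ and $\widehat n$ the outer normal to $\Omega$, the system is
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_tU+(U\cdot\nabla)U=\nabla\cdot\Sigma,\quad \nabla\cdot U=0\quad\text{in }\Omega(q(t)),\\
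&U=0\ \text{ on }\partial A,\qquad U\to v_p\ \text{ as }|x_1|\to\infty,\\
&U=h'\ev+\theta'(x-h\ev)^\perp\ \text{ on }\partial B(q(t)),\\
&mh''+H_h(q)=-\int_{\partial B}\ev\cdot\Sigma\widehat n,\qquad
J\theta''+H_\theta(q)=-\int_{\partial B}(x-h\ev)^\perp\cdot\Sigma\widehat n .
\end{aligned}
\right.
\end{equation}
Here $m,J>0$. Velocity fields are always extended to the body by its rigid velocity. Initial data $(U_0,q_0,q_0')$ are \emph{compatible} if $q_0\in\cA$ and the extended field $U_0\in v_p+L^2(A)$ is divergence-free and tangent to $\partial A$.

The elastic potential $H:\R^2\to\R$ is smooth, $H(0)=0$, and:
\begin{itemize}
\item[(H1)] for every $\theta_M>0$ there are $\varpi,\varrho>0$ such that $q\cdot\nabla H\ge\varpi H$ and $H\ge\varrho|q|^2$ for $q\in\cA$, $|\theta|<\theta_M$;
\item[(H2)] the sublevel sets of $H$ in $\cA$ are bounded;
\item[(H3)] $hH_h>0$ on $\partial\cA$, that is, at contact the spring pulls the body off the wall.
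\end{itemize}
Conditions (H1)--(H2) are the standing assumptions of \cite{BHPS}. Condition (H3) needs a comment. It is used in \cite{BHPS} as inequality (5.1), whose constant $k_0$ enters the smallness condition of the precise statement \cite[Theorem 5.1]{BHPS}, and it is presented there as a consequence of (H1). This is correct when $H=H_1(h)+H_2(\theta)$, in particular for two Hookean springs: take $\theta=0$ in (H1). It is not correct for coupled potentials. In fact, \emph{under} (H1)--(H2) \emph{alone the return to equilibrium is false}, as we show in Appendix \ref{app:example}. We therefore list (H3) as a hypothesis.

\subsection{Previous related references}
Weak solutions up to the first collision are constructed in \cite{CST,DE} and, for a channel, in \cite{Pat}. For the energy equality see \cite{Bravin}, and for the reduction to a fixed domain see \cite{Tak}. The symmetry argument that identifies the equilibrium at small flow rate comes from \cite{BGG}.

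The absence of collision in finite time goes back to Hesla \cite{Hesla} and Hillairet \cite{Hil}. We use the test functions of \cite{Hil,GVH}, whose stream function is cubic across the gap. Starovoitov \cite{Star} bounded the velocity of a body near a wall in terms of the dissipation. For a beam of height $g$, Grandmont and Hillairet \cite{GH} observed that the stream function with trace $g_x$ turns the viscous term into the time derivative of $\int dx/g$. Liu \cite{Liu} recently extended their distance estimate to undamped beams. Our key identity is a weighted version of their observation.

The only earlier proof of the theorem below that we know is that of \cite{BHPS}. We take from it the idea of a potential energy of contact, corrected by a factor that depends on the orientation. We also follow it in using Haraux's perturbed energy \cite{Har} and in transporting the steady flow to the moving domain.

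\subsection{Main contributions}
For small $p$, let $U_{\rm eq}\in v_p+H^1_0(A)$ be the unique steady flow past the body fixed at $q=0$ (Lemma \ref{lem:ref}). The following statement contains Theorems 1.1 and 1.2 of \cite{BHPS}, including the uniformity of the threshold on bounded sets of data.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. For every $R>0$ there are $p_*,c,\beta>0$ with the following property. Let $0\le p\le p_*$, and take compatible data with $\|U_0-v_p\|_{L^2(A)}+|q_0|\le R$. Then \eqref{system} has a weak solution, every maximal weak solution is global, and for all $t\ge0$
\begin{gather}
\operatorname{dist}(B(q(t)),\partial A)\ge c\,\dd(q_0),\label{main1}\\
\|U(t)-U_{\rm eq}\|_{L^2(A)}^2+|q(t)|^2+|q'(t)|^2\le C\exp(-\beta t),\label{main2}
\end{gather}
where $C$ depends on the data only through $R$ and $\dd(q_0)$.
\end{theorem}

There are two simplifications. The first concerns the gap. The underside of the ellipse is a graph of height $g(x)$ over an interval $(-a,a)$ of the wall. For every orientation,
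\[
-\frac{g^3}{2}\,\partial_x\Big(\frac{a^2-x^2}{g^2}\Big)\quad\text{is an affine function of }x,
\]
and is thus the stream function of a vertical translation. If we test the equations with this translation, an integration by parts produces the time derivative of $\int(a^2-x^2)/g\,dx$, with an explicit integrating factor. This replaces the three approximate Stokes solutions of \cite{BHPS}, their pressure, their optimized flux constants, and the expansions needed to construct the correcting factor.

The second concerns the dynamics. In \cite{BHPS} the distance, the angle, the approach to a neighborhood of the equilibrium and the local stability are treated one after the other. We measure the energy from the start against a reference flow that equals $U_{\rm eq}$ at $q=0$. The forcing is then $O(p|q|)$ instead of $O(p)$, and one differential inequality gives all four conclusions.

\subsection{Organization of the paper and notations}
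Section \ref{sec:weak} introduces the reference flow, and Section \ref{sec:contact} the potential energy of contact. Section \ref{sec:conv} proves the distance bound and the convergence with a threshold that depends on $R$ and $\dd(q_0)$. This already gives \cite[Theorems 1.1 and 1.2]{BHPS}. Section \ref{sec:uniform} serves only to make the threshold independent of $\dd(q_0)$. Appendix \ref{app:cauchy} recalls the classical Cauchy theory.

Primes are time derivatives, subscripts are partial derivatives, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $\|\cdot\|$ is the norm of $L^2(A)$. Unless otherwise stated, the positive constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $L,e,m,J,H$. We always assume that $p\le1$ is smaller than such a constant.

\section{Weak formulation around a reference flow}\label{sec:weak}

In this section we subtract from $U$ a flow that depends on the position of the body, and we record the equations satisfied by the difference.

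\subsection{Definition of weak solutions}
Let $\cH(q)$ be the space of divergence-free fields $v\in L^2(A)$, tangent to $\partial A$, such that $v=\ell_v\ev+\alpha_v(x-h\ev)^\perp$ on $B(q)$ for some $\xi_v=(\ell_v,\alpha_v)\in\R^2$. Set
\[
\cV(q)=\cH(q)\cap H^1_0(A),\qquad
\la v,\phi\ra=\int_{\Omega(q)}v\cdot\phi+m\ell_v\ell_\phi+J\alpha_v\alpha_\phi .
\]
Then $\la v,v\ra\asymp\|v\|^2$. The flux of $v\in\cV(q)$ through the channel is constant and square integrable in $x_1$, hence zero. Thus $v=\nabla^\perp\Psi$ with $\Psi\in H^2_0(A)$, and the Poincar\'e and Sobolev inequalities in $A$ give, uniformly in $q$,
\begin{equation}\label{poincare}
\|\Psi\|_{H^2}+\|v\|_{L^4}+|\xi_v|\le C\|\nabla v\|.
\end{equation}

\begin{definition}
A weak solution on $[0,T)$ consists of $q\in W^{1,\infty}_{\rm loc}([0,T);\cA)$ with $q(0)=q_0$ and a divergence-free field $U$, rigid on $B(q)$ with $\xi_U=q'$, such that $U-v_p\in L^\infty_{\rm loc}([0,T);L^2)\cap L^2_{\rm loc}([0,T);H^1_0)$ and
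\[
\frac d{dt}\la U,\phi\ra+\int_A\nabla U:\nabla\phi+\xi_\phi\cdot\nabla H(q)=\cI(U,\phi),
\]
with initial value $\la U_0,\phi(0)\ra$. Here $\phi\in H^1((0,T)\times A)$ is any field with bounded support and $\phi(t)\in\cV(q(t))$, and
\[
\cI(U,\phi)=\int_{\Omega(q)}U\cdot\big(\partial_t\phi+(U\cdot\nabla)\phi\big)+mh'\ell_\phi'+J\theta'\alpha_\phi' .
\]
\end{definition}

This is \cite[Definition 2.2]{BHPS}, written before an extension of $v_p$ is subtracted from $U$.

\subsection{Moving a field with the body}
Fix $\bar q=(\bar h,\bar\theta)\in\cA$ and $\zeta\in C_c^\infty(A)$ equal to $1$ near $B(\bar q)$. For $q$ close to $\bar q$,
\[
Y_q(x)=x+\zeta(x)\big(\bar h\ev+\mathsf R_{\bar\theta-\theta}(x-h\ev)-x\big)
\]
is a diffeomorphism of $A$ that maps $B(q)$ isometrically onto $B(\bar q)$. For $v=\nabla^\perp\Psi$ rigid on $B(\bar q)$, put
\begin{equation}\label{transfer}
\cT_qv=\nabla^\perp\big(\Psi\circ Y_q+\ell_v\,(x-Y_q)\cdot\widehat e_1\big).
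\end{equation}
This defines isomorphisms $\cH(\bar q)\to\cH(q)$ and $\cV(\bar q)\to\cV(q)$ that preserve $\xi_v$. We have $\cT_{\bar q}v=v$, and $\cT_qv=v$ outside $\operatorname{supp}\zeta$. In the variable $Y_q(x)$, the field $\cT_qv$ is a linear expression in $(v,\ell_v)$, while $\nabla\cT_qv$ and $\partial_q\cT_qv$ are linear expressions in $(v,\nabla v,\ell_v)$. All the coefficients are smooth in space and in $q$.

\subsection{Reformulation of the fluid equation}
For $s\in v_p+H^1_0(A)$ and $\phi\in H^1_0(A)$ let
\[
S(s,\phi)=\int_A\nabla(s-v_p):\nabla\phi+(s\cdot\nabla)s\cdot\phi .
\]
The integral converges because $(v_p\cdot\nabla)v_p=0$. If $\phi\in\cV(q)$ has bounded support, then $v_p$ may be omitted from it, since $\int\nabla v_p:\nabla\phi=p\int\phi_1=0$.

\begin{lemma}\label{lem:ref}
There is a unique steady flow $U_{\rm eq}\in v_p+H^1_0(A)$ vanishing on $B(0)$. There are divergence-free fields $s[q]\in v_p+H^1_0(A)$, $q\in\cA$, vanishing on $B(q)$, such that $s[0]=U_{\rm eq}$, the map $q\mapsto s[q]-v_p$ is continuous into $H^1$ and $C^1$ into $L^2$, and
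\begin{gather}
\|s[q]-v_p\|_{H^1}+\|\partial_qs[q]\|\le Cp,\label{s1}\\
|S(s[q],\phi)|\le Cp\min(1,|q|)\,\|\nabla\phi\|\qquad\forall\phi\in\cV(q).\label{s2}
\end{gather}
If $|h|\ge1$, then moreover $\|s[q]-v_p\|_{H^3}\le Cp$.
\end{lemma}

\begin{proof}
Write $v_p=p\nabla^\perp\Phi(x_2)$. Take a smooth function $\Phi_+(x_2)$ equal to $\Phi(-L)$ on $[-L,2]$ and to $\Phi(L)$ near $L$, and $\zeta_1\in C^\infty_c(\R)$ equal to $1$ on $[-1,1]$. The field
\[
s^+=p\nabla^\perp\big(\Phi+\zeta_1(x_1)(\Phi_+-\Phi)\big)
\]
vanishes on $\partial A$, and on $B(q)$ if $h\le1$. Its mirror image $s^-$ in the $x_1$-axis vanishes on $B(q)$ if $h\ge-1$. Both satisfy $\|s^\pm-v_p\|_{H^3}\le Cp$.

Let $\cV_0=\{v\in\cV(0):\xi_v=0\}$. A steady flow is a field $s^++v$ with $v\in\cV_0$ and $S(s^++v,\cdot)=0$ on $\cV_0$, that is,
\[
\int_A\nabla v:\nabla\phi=-S(s^+,\phi)-\int_A\big((v\cdot\nabla)s^++((s^++v)\cdot\nabla)v\big)\cdot\phi\qquad\forall\phi\in\cV_0 .
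\]
The contraction principle gives a solution with $\|\nabla v\|\le Cp$. The difference $v$ between another steady flow and this one satisfies $\|\nabla v\|^2=-\int(v\cdot\nabla)U_{\rm eq}\cdot v\le Cp\|\nabla v\|^2$. So $U_{\rm eq}$ is unique, and therefore mirror symmetric. If $\phi\in\cV(0)$ has mirror image $\phi^*$, then $\xi_{\phi^*}=-\xi_\phi$. Hence
\begin{equation}\label{noforce}
2S(U_{\rm eq},\phi)=S(U_{\rm eq},\phi+\phi^*)=0\qquad\forall\phi\in\cV(0).
\end{equation}

Now use \eqref{transfer} with $\bar q=0$ and set
\[
s[q]=\chi_0(q)\,\cT_qU_{\rm eq}+\chi_+(q)\,s^++\chi_-(q)\,s^- .
\]
Here $\chi_0,\chi_+,\chi_-$ is a smooth partition of unity with bounded derivatives, $\chi_0$ has small support and equals $1$ near $0$, and $\chi_\pm$ is supported in $\{\pm h<1\}$. All the assertions are immediate, except \eqref{s2} for $q$ near $0$. There the change of variables $Y_q$ gives
\[
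|S(\cT_qU_{\rm eq},\cT_q\phi)-S(U_{\rm eq},\phi)|\le Cp|q|\,\|\nabla\phi\|\qquad\forall\phi\in\cV(0),
\]
since the coefficients of the two integrands differ by $O(|q|)$, and only on $\operatorname{supp}\zeta$. We conclude by \eqref{noforce}.
\end{proof}

Given a weak solution, we write from now on
\[
s=s[q(t)],\qquad u=U-s\in\cV(q(t)),\qquad N=\|\nabla u\|,\qquad E=\tfrac12\la u,u\ra+H(q).
\]
By \eqref{poincare}, $\|u\|+|q'|\le CN$. Substituting $U=u+s$ and integrating by parts, we find that the weak formulation is equivalent to
\begin{equation}\label{weak}
\frac d{dt}\la u,\phi\ra+\int_A\nabla u:\nabla\phi+\xi_\phi\cdot\nabla H=\cI(u,\phi)-\cF(\phi),
\end{equation}
where
\[
\cF(\phi)=S(s,\phi)+\int_A\big(\partial_ts+(u\cdot\nabla)s+(s\cdot\nabla)u\big)\cdot\phi .
\]
By truncation of the stream function, $\phi$ need not have bounded support in \eqref{weak}. Lemma \ref{lem:ref} yields
\begin{align}
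|\cF(\phi)|&\le Cp\big(\min(1,|q|)+N\big)\|\nabla\phi\|,\label{F1}\\
|\cF(\phi)|&\le Cp(1+N)\|\phi\|\qquad\text{if }|h|\ge1.\label{F2}
\end{align}
For \eqref{F2} we have integrated by parts in the first term of $S$.

The next result is classical and involves no estimate near contact. Its proof is in Appendix \ref{app:cauchy}.

\begin{proposition}\label{prop:cauchy}
Compatible data admit a local weak solution. For every weak solution, $u$ is continuous in $L^2(A)$, $E$ is locally absolutely continuous, and $E'+N^2=-\cF(u)$. If $T<\infty$ and both $E$ and $1/\dd$ are bounded on $[0,T)$, the solution extends beyond $T$.
\end{proposition}

Together with \eqref{F1}, this gives
\begin{equation}\label{energy}
E'\le-\tfrac12N^2+Cp^2\min(1,|q|^2).
\end{equation}

\section{Distance estimate -- An explicit potential energy of contact}\label{sec:contact}

In this section $\dd<\dd_*:=\min(1,L-2)$, so that $|h|>1$. Let $z=L-|h|=b+\dd$ be the distance from the center of the body to the nearer wall, and set
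\[
G(\theta)=\exp\big(b(\theta)^4/(4e^2)\big).
\]
Our goal is the following identity.

\begin{proposition}\label{prop:contact}
For $0<\dd(q)<\dd_*$ there are a function $P(q)\asymp\dd^{-1/2}$ and fields $\phi^\perp[q]\in\cV(q)$ with $\|\phi^\perp\|\le C$ such that, along any weak solution and as long as $\dd<\dd_*$,
\begin{equation}\label{contact}
\frac d{dt}\big(P+\la u,\phi^\perp\ra\big)=-Gz\operatorname{sgn}(h)H_h+O(N+N^2+p).
\end{equation}
\end{proposition}

We treat the lower wall, $h<0$. The construction at the upper wall is its mirror image.

\subsection{Description of the gap}
Here and in Section \ref{sec:uniform} we write $(x,y)$ for $(x_1,x_2+L)$. Put
\[
a=\sqrt{\cos^2\theta+e^2\sin^2\theta},\qquad k=(1-e^2)\sin\theta\cos\theta,\qquad w=a^2-x^2 .
\]
Then $a^2b^2-k^2=e^2$ and $(b^2)_\theta=-(a^2)_\theta=2k$. The boundary of the body has the equation $b^2x^2-2kx(y-z)+a^2(y-z)^2=e^2$. Its lower part is therefore the graph
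\begin{equation}\label{graph}
y=g(q,x)=z+\frac{kx-e\sqrt w}{a^2},\qquad |x|<a .
\end{equation}
We have $g_{xx}=ew^{-3/2}\ge e$. The minimum $\dd$ of $g$ is attained at $x_c=-k/b=-b_\theta$, where $w=e^2/b^2$ and $g_{xx}=\kappa:=b^3/e^2$.

Let $\tau=x-x_c$ and $\lambda=e^2/6$, so that $a-|x_c|\ge3\lambda$. We have $g\ge\dd+e\tau^2/2$ on $(-a,a)$. For $|\tau|\le2\lambda$, all derivatives of $g$ in $(q,x)$ are bounded, and
\begin{equation}\label{gap}
g\asymp\dd+\tau^2,\qquad g_x=\kappa\tau+O(\tau^2).
\end{equation}
It follows that
\begin{equation}\label{Z}
Z:=\int_{-a}^a\frac{dx}g\asymp\dd^{-1/2},\qquad \int_{-a}^a\frac\tau g\,dx=O(1).
\end{equation}
For the second bound, note that $\tau/g=\kappa^{-1}(\log g)_x+O(1)$ when $|\tau|\le\lambda$.

\subsection{Construction of test functions}
Write $u=\nabla^\perp\Psi$ with $\Psi\in H^2_0(A)$. On the body,
\begin{equation}\label{Psi}
\Psi=\Psi_0(t)+h'x+\tfrac12\theta'\big(x^2+(y-z)^2\big),\qquad |\Psi|+|\nabla\Psi|\le CN,
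\end{equation}
by \eqref{poincare}. The next lemma reduces the viscous term to an integral along the graph \eqref{graph}.

\begin{lemma}\label{lem:test}
Let $\sigma=\sigma_0+\ell x+\frac\alpha2(x^2+(y-z)^2)$, where $\sigma_0,\ell,\alpha$ are smooth functions of $q$, bounded together with their derivatives. Assume that $\sigma=O(\dd)$ at the point $(x_c,\dd)$. Then there are fields $\phi[q]\in\cV(q)$ with $\|\phi\|\le C$ such that
\begin{equation}\label{test}
\frac d{dt}\la u,\phi\ra+\cL(\sigma)+\ell H_h+\alpha H_\theta=O(N+N^2+p).
\end{equation}
Here, with all functions evaluated at $y=g$,
\[
\cL(\sigma)=\int_{-a}^a\Big(\frac{12fF}{g^3}+\frac{\sigma_y\Psi_y}g\Big)dx,\qquad
f=\sigma-\frac g2\sigma_y,\qquad F=\Psi-\frac g2\Psi_y .
\]
\end{lemma}

\begin{proof}
\emph{Construction.} For $|\tau|<2\lambda$, let $\psi_0=\sigma$ if $y\ge g$, and
\[
\psi_0=\sigma(x,g)(3r^2-2r^3)+g\,\sigma_y(x,g)(r^3-r^2),\qquad r=y/g,
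\]
if $0\le y\le g$. This function is $C^1$ and piecewise smooth in $(q,x,y)$, and it vanishes with its gradient at $y=0$. Fix three smooth cutoffs:
\begin{itemize}
\item $\chi_1(\tau)$ is supported in $|\tau|<2\lambda$ and equals $1$ for $|\tau|\le\lambda$;
\item $\chi_2(y)$ vanishes near $0$ and equals $1$ for $y\ge e\lambda^2/2$;
\item $\chi_3\in C_c^\infty(\R\times[0,2L))$ equals $1$ on $[-1,1]\times[0,3]$.
\end{itemize}
Set
\[
\psi=\chi_3\big(\chi_1\psi_0+(1-\chi_1)\chi_2\sigma\big),\qquad \phi=\nabla^\perp\psi .
\]
Then $\psi=\sigma$ on the body, so $\phi[q(t)]$ is a test field with $\xi_\phi=(\ell,\alpha)$.

Outside $\cG=\{|\tau|<\lambda,\ 0<y<g\}$, the first and second derivatives of $\psi$ in $(q,x,y)$ are bounded. In $\cG$, the function $\psi$ is a sum of terms $\gamma(q,x)r^j$, where $\gamma$ has bounded derivatives and $|\gamma|\le C\sqrt g$. Each differentiation of $r^j$ costs at most a factor $g^{-1}$. Since $|g_x|\le C\sqrt g$, we have the better bounds $r_x=O(g^{-1/2})$ and $r_{xx}=O(g^{-1})$. Hence
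\begin{equation}\label{pointwise}
|\phi|+|\psi_{xx}|\le Cg^{-1/2},\qquad |\nabla\phi|+|\partial_q\phi|\le Cg^{-3/2}\qquad\text{in }\cG .
\end{equation}
As $\int_\cG g^{-1}\,dx\,dy=2\lambda$, we obtain $\|\phi\|+\|\psi_{xx}\|\le C$.

\emph{Inertia and forcing.} Poincar\'e's inequality on vertical segments gives $\int_\cG|u|^2/g^2\le N^2$. By \eqref{pointwise} and the Cauchy--Schwarz inequality,
\[
|\cI(u,\phi)|\le CN^2+C\int_\cG\big(|q'||u|+|u|^2\big)g^{-3/2}\le CN^2 .
\]
Also $\cF(\phi)=O(p+N)$ by \eqref{F2}.

\emph{Viscosity.} We integrate over the whole channel, body included. Functions in $H^2_0(A)$ satisfy $\int_A\Psi_{xy}\psi_{xy}=\int_A\Psi_{yy}\psi_{xx}$. Therefore
\[
\int_A\nabla u:\nabla\phi=\int_A\Psi_{yy}\psi_{yy}+\int_A(2\Psi_{yy}+\Psi_{xx})\psi_{xx}=\int_\cG\Psi_{yy}\psi_{yy}+O(N).
\]
In $\cG$ we have $\psi_{yyy}=-12f/g^3$, and $\psi_{yy}=-6f/g^2+\sigma_y/g$ at $y=g$. Thus
\[
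\int_0^g\Psi_{yy}\psi_{yy}\,dy=\big(\Psi_y\psi_{yy}-\Psi\psi_{yyy}\big)\big|_{y=g}=\frac{12fF}{g^3}+\frac{\sigma_y\Psi_y}g .
\]
By \eqref{Psi}, the region $|\tau|\ge\lambda$ contributes $O(N)$ to $\cL(\sigma)$. Now \eqref{test} follows from \eqref{weak}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contact}}
The potential energy of contact is
\[
P=6G(\theta)\,Q,\qquad Q=\int_{-a}^a\frac wg\,dx .
\]
Since $w=e^2/b^2-2x_c\tau-\tau^2$, the bounds \eqref{Z} give
\begin{equation}\label{QZ}
Q=\frac{e^2}{b^2}Z+O(1).
\end{equation}
Moreover $P\asymp\dd^{-1/2}$, because $0\le w\le1$, and $w\ge c$ for $|\tau|\le\lambda$.

We compute $\cL(f)$ for the affine function $f=zx+k$. From \eqref{graph},
\[
wg_x+xg=\frac{kw+ex\sqrt w}{a^2}+zx+\frac{kx^2-ex\sqrt w}{a^2}=f .
\]
Since $w_x=-2x$, this can be written in the two forms
\begin{equation}\label{key}
\frac{2f}{g^3}=-\Big(\frac w{g^2}\Big)_x,\qquad \frac f{g^2}=-\Big(\frac wg\Big)_x-\frac xg .
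\end{equation}
The graph moves with velocity $u$, so $g_t=u_2-u_1g_x=\frac d{dx}\Psi(x,g)$. The weight $w$ vanishes at $x=\pm a$, the product $wg_t$ is bounded, and $w_t=-2k\theta'$. The first identity in \eqref{key} therefore gives
\[
\int_{-a}^a\frac{12f\Psi}{g^3}\,dx=6\int_{-a}^a\frac{wg_t}{g^2}\,dx=-6Q'-12k\theta'Z .
\]
On the graph $\Psi_y=\theta'(g-z)$, so the second identity gives
\[
-\int_{-a}^a\frac{6f\Psi_y}{g^2}\,dx=-6\theta'\int_{-a}^a\frac{f+zx}g\,dx=6k\theta'Z-12\theta'\int_{-a}^a\frac fg\,dx .
\]
Now $f=z\tau-k\dd/b$, so the last integral is bounded by \eqref{Z}. We add the two formulas and use \eqref{QZ} and $G_\theta/G=kb^2/e^2$:
\[
\cL(f)=-6\Big(Q'+\frac{kb^2}{e^2}\theta'Q\Big)+O(N)=-\frac{P'}G+O(N).
\]
Finally, $f(x_c)=O(\dd)$, so Lemma \ref{lem:test} applies to $\sigma=-Gf$, for which $\ell=-Gz$ and $\alpha=0$. Call the resulting field $\phi^\perp$. Then \eqref{test} is \eqref{contact}. \qed

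\section{Convergence to equilibrium}\label{sec:conv}

We now add to the energy a small multiple of the quantity in \eqref{contact} near the walls, and of Haraux's correction away from them.

\begin{proposition}\label{prop:lyap}
For all $R,\delta>0$ there are $p_1,\delta_1,\beta>0$ with the following property. If $p\le p_1$, any maximal weak solution with $E(t_0)\le R$ and $\dd(q(t_0))\ge\delta$ at some time $t_0$ is global, and
\[
\dd(q(t))\ge\delta_1,\qquad E(t)\le2E(t_0)\exp(-\beta(t-t_0))\qquad\forall t\ge t_0 .
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $R$ and $\delta$. Let $K$ be the closure of $\{q\in\cA:H(q)\le3R\}$, which is compact by (H2). We work on the largest interval $[t_0,T)$ on which the solution exists and $H(q)<3R$. By (H1) and (H3), there is $\eta\in(0,\dd_*)$ such that
\begin{equation}\label{onK}
H\asymp|q|^2\ \text{ and }\ q\cdot\nabla H\ge c|q|^2\ \text{ on }K,\qquad hH_h\ge c\ \text{ on }K\cap\{\dd\le\eta\}.
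\end{equation}
Let $\chi=\chi(\dd)\in[0,1]$ be a smooth cutoff, equal to $1$ for $\dd\le\eta/2$ and to $0$ for $\dd\ge\eta$. Take $\zeta\in C_c^\infty(A)$ equal to $1$ on $[-1,1]\times[-L+\eta/2,L-\eta/2]$, and set
\[
\phi^0=(1-\chi)\nabla^\perp\Big(\zeta\,\big(hx_1+\tfrac\theta2|x-h\ev|^2\big)\Big),\qquad
D=\la u,\phi^0\ra+\chi\big(P+\la u,\phi^\perp\ra\big).
\]
The field $\phi^0$ belongs to $\cV(q)$, with $\xi_{\phi^0}=(1-\chi)q$. It satisfies $|\phi^0|+|\nabla\phi^0|\le C|q|$ and $|\partial_q\phi^0|\le C$. By \eqref{weak} and \eqref{F1},
\[
\frac d{dt}\la u,\phi^0\ra=-(1-\chi)\,q\cdot\nabla H+O\big(|q|N+N^2+p|q|^2\big).
\]
On the support of $\chi$ we have $|q|\ge1$, and $P$ is bounded where $\chi$ varies. So \eqref{contact} gives
\[
\frac d{dt}\Big[\chi\big(P+\la u,\phi^\perp\ra\big)\Big]=-\chi Gz\operatorname{sgn}(h)H_h+O\big(|q|N+N^2+p|q|^2\big).
\]
We add these identities and use \eqref{onK} and Young's inequality. For small $p$,
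\begin{equation}\label{Dprime}
D'\le-c_0|q|^2+C_0N^2 .
\end{equation}

Next, $|D-\chi P|\le C|q|\,\|u\|\le CE$. At time $t_0$ we also have $\chi P\le C\delta^{-1/2}|q|^2\le CE$. We can thus fix $\omega\in(0,1/(4C_0)]$, depending only on $R$ and $\delta$, such that $\Lambda=E+\omega D$ satisfies
\begin{equation}\label{equiv}
\tfrac34E+\omega\chi P\le\Lambda\le\tfrac54E+\omega\chi P,\qquad \Lambda(t_0)\le\tfrac32E(t_0).
\end{equation}
By \eqref{energy} and \eqref{Dprime}, if $p_1$ is small enough,
\begin{equation}\label{lyap}
\Lambda'\le-\tfrac14N^2-(\omega c_0-Cp^2)|q|^2\le-c\,(N^2+|q|^2).
\end{equation}

In particular $\Lambda$ is nonincreasing, so $E\le2R$ and $\omega\chi P\le2R$ on $[t_0,T)$. The first bound keeps $H$ away from $3R$. The second gives $\dd\ge\delta_1$, because $P\asymp\dd^{-1/2}$. Proposition \ref{prop:cauchy} then shows that $T=\infty$.

Finally, $\omega\chi P\le2R|q|^2$, since $\chi=0$ when $|q|<1$. Hence $\Lambda\le C(N^2+|q|^2)$, and \eqref{lyap} gives $\Lambda'\le-\beta\Lambda$. We conclude by \eqref{equiv}.
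\end{proof}

By \eqref{s1}, $\|s[q]-U_{\rm eq}\|\le C|q|$. So, as long as $E\le R$,
\begin{equation}\label{control}
\|U-U_{\rm eq}\|^2+|q|^2+|q'|^2\le C(R)\,E .
\end{equation}
Proposition \ref{prop:lyap} with $t_0=0$ therefore proves global existence, the uniform distance bound and the return to equilibrium, for all compatible data and all $p$ below a threshold that depends on the data.

\section{Distance estimate -- Initial data close to a wall}\label{sec:uniform}

It remains to make the threshold independent of $\dd_0=\dd(q_0)$. We show that the body reaches a fixed distance from the wall with bounded energy.

\begin{proposition}\label{prop:escape}
For every $R>0$ there are $p_2,R_1,\delta,c,C>0$ with the following property. If $p\le p_2$, any maximal weak solution with $E(0)\le R$ is defined up to a time $t_0\le C\dd_0^{-1/2}$ such that
\[
E\le R_1\ \text{ and }\ \dd\ge c\,\dd_0\ \text{ on }[0,t_0],\qquad \dd(q(t_0))\ge\delta .
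\]
\end{proposition}

The escape may take a long time, during which $\theta$ must stay bounded. To control it we apply Lemma \ref{lem:test} to a rotation at constant distance from the wall. We keep the notation of Section \ref{sec:contact} and let $W=b_\theta H_h+H_\theta$, the derivative of $H$ in $\theta$ at fixed $\dd$.

\begin{lemma}\label{lem:roll}
For $h<0$ and $\dd<\dd_*$, there are fields $\phi^\circ[q]\in\cV(q)$ with $\|\phi^\circ\|\le C$ and a function $\nu(\theta)\asymp1$ such that
\begin{equation}\label{roll}
\frac d{dt}\la u,\phi^\circ\ra+\theta'P=-\nu W+O(N+N^2+p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=(2/\kappa-b)/3$ and $\sigma=\frac12\big(\tau^2+(y-z)^2-zb-\mu\dd\big)$. Then $\ell=b_\theta$, $\alpha=1$ and $\sigma(x_c,\dd)=O(\dd)$. All integrals below are over $|\tau|<\lambda$; this changes $\cL(\sigma)$ by $O(N)$ and $Z$ by $O(1)$. We have $2f=\tau^2-z(g-\dd)-\mu\dd$, so \eqref{gap} gives
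\begin{equation}\label{froll}
2f=\mu(2\tau g_x-g)+O(g^{3/2}),\qquad 2f_x=3\mu g_x+O(g).
\end{equation}
Since $\dd'=h'+x_c\theta'$, formula \eqref{Psi} shows that on the graph
\[
F=F_0(t)+\dd'\tau+\theta'f,\qquad \Psi_y=\theta'\sigma_y,\qquad \sigma_y=-b+O(\tau^2).
\]

We first recover the velocity bounds of \cite{Star} and \cite[Lemma 4.2]{BHPS}. The Cauchy--Schwarz inequality on vertical segments gives
\begin{equation}\label{column}
\int\Big(\frac{F^2}{g^3}+\frac{\Psi_y^2}g\Big)dx\le CN^2 .
\end{equation}
Restrict this integral to $|\tau|<c\sqrt\dd$, where $g\asymp\dd$, $|\sigma_y|\asymp1$ and $f=O(\dd)$. The second term gives $|\theta'|^2\le C\dd^{1/2}N^2$. The odd part of $F$ in $\tau$ gives $|\dd'|^2\dd^{3/2}\le C(\dd^3N^2+\dd^{5/2}|\theta'|^2)\le C\dd^3N^2$. In particular,
\begin{equation}\label{speeds}
|\theta'|\sqrt Z+|\dd'|Z\le CN .
\end{equation}

By \eqref{froll}, $12f/g^3=-6\mu(\tau/g^2)_x+O(g^{-3/2})$. We integrate by parts and bound the remainder by \eqref{column}:
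\begin{align*}
\int\frac{12fF}{g^3}&=6\mu\int\frac{\tau F_x}{g^2}+O(N)\\
&=6\mu\dd'\int\frac\tau{g^2}+9\mu^2\theta'\int\frac{\tau g_x}{g^2}+O\Big(N+|\theta'|\int\frac{|\tau|}g\Big).
\end{align*}
Here $\int\tau/g^2=O(Z)$, because $\tau=g_x/\kappa+O(g)$. Also $\int\tau g_x/g^2=Z+O(1)$ by parts, and $\int|\tau|/g=O(\sqrt Z)$. Lastly, $\int\sigma_y\Psi_y/g=b^2\theta'Z+O(N)$. With \eqref{speeds} we obtain
\[
\cL(\sigma)=(9\mu^2+b^2)\,\theta'Z+O(N).
\]
In view of \eqref{QZ}, it suffices to apply Lemma \ref{lem:test} to $\nu\sigma$, with $\nu=6Ge^2b^{-2}/(9\mu^2+b^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
Constants may now depend on $R$, but not on $\dd_0$. We treat $h_0\le0$, the other case being its mirror image. At $\dd=0$, the function $W$ is the derivative of $\theta\mapsto H(b(\theta)-L,\theta)$, which tends to $+\infty$ as $|\theta|\to\infty$ by (H2). Using also (H3), we can choose $\theta_1<\theta_2<\theta_3<\theta_4$ and $\eta\in(0,\dd_*)$, depending only on $R$, such that $\theta_0\in(\theta_2,\theta_3)$ and, on $\mathcal D=\{h<0,\ 0<\dd<\eta,\ \theta_1<\theta<\theta_4\}$,
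\[
H_h\le-c,\qquad W\le-c\ \text{ if }\theta\le\theta_2,\qquad W\ge c\ \text{ if }\theta\ge\theta_3 .
\]
If $\dd_0\ge\eta$, take $t_0=0$. Otherwise let $[0,t_0)$ be the largest interval on which the solution exists and $q\in\mathcal D$. There $E\le C(N^2+1)$, so \eqref{energy} gives $E'\le C-cE$. Hence $E\le R_1$, and both $\la u,\phi^\perp\ra$ and $\la u,\phi^\circ\ra$ are bounded.

We use the following observation twice. Suppose that $X'\le-c+C(N+N^2+p)$ on $[t_1,t_0)$. By \eqref{energy} and Young's inequality, $(X+C_1E)'\le-c/2$ if $C_1$ is large and $p$ is then taken small. Consequently
\begin{equation}\label{obs}
X(t)+\tfrac c2(t-t_1)\le X(t_1)+C_1R_1\qquad\text{on }[t_1,t_0).
\end{equation}

First take $X=P+\la u,\phi^\perp\ra$ and $t_1=0$. By \eqref{contact} and \eqref{obs}, $P+ct\le C\dd_0^{-1/2}$. Thus $t_0\le C\dd_0^{-1/2}$ and $\dd\ge c\,\dd_0$ on $[0,t_0)$, and the solution continues past $t_0$. At that time $\dd=\eta$, $\theta=\theta_4$ or $\theta=\theta_1$. In the first case we are done.

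If $\theta(t_0)=\theta_4$, let $t_1$ be the last time before $t_0$ at which $\theta=\theta_3$, and take
\[
X=(\theta-\theta_3)\big(P+\la u,\phi^\perp\ra\big)+\la u,\phi^\circ\ra .
\]
When we differentiate using \eqref{contact} and \eqref{roll}, the terms $\theta'P$ cancel. On $[t_1,t_0)$ we are left with
\[
X'=(\theta-\theta_3)GzH_h-\nu W+O(N+N^2+p)\le-c+C(N+N^2+p).
\]
Since $X(t_1)\le C$, \eqref{obs} gives $(\theta_4-\theta_3)P(q(t_0))\le C$, that is, $\dd(q(t_0))\ge\delta$. If $\theta(t_0)=\theta_1$, the same argument applies to $X=(\theta_2-\theta)(P+\la u,\phi^\perp\ra)-\la u,\phi^\circ\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A weak solution exists by Proposition \ref{prop:cauchy}, and $E(0)$ is bounded in terms of $R$ by \eqref{s1}. Apply Proposition \ref{prop:escape}, and then Proposition \ref{prop:lyap} at time $t_0$ with the parameters $R_1,\delta$. The constants $p_*=\min(p_1,p_2)$, $\delta_1$ and $\beta$ depend only on $R$. The solution is global and $\dd\ge\min(c\,\dd_0,\delta_1)$, which gives \eqref{main1} because $\dd_0<L$. Estimate \eqref{main2} follows from \eqref{control} and the bound on $t_0$.
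\end{proof}

\appendix

\section{Cauchy theory for weak solutions}\label{app:cauchy}

We prove Proposition \ref{prop:cauchy} by the usual reduction to a fixed domain. Hypothesis (H3) plays no role here.

Fix $\bar q\in\cA$, write $\cV=\cV(\bar q)$ and $\cH=\cH(\bar q)$, and consider a compact time interval on which $q$ stays close to $\bar q$. Put $u=\cT_qv$, so that $q'=\xi_v$. Define $\mathsf M(q)$ on $\cH$ by $(\mathsf Mv,\varphi)=\la\cT_qv,\cT_q\varphi\ra$. This operator is symmetric, uniformly positive and smooth in $q$. For fixed $\varphi\in\cV$, the test field $\phi=\cT_{q(t)}\varphi$ turns \eqref{weak} into
\begin{equation}\label{fixed}
\frac d{dt}(\mathsf Mv,\varphi)=\cI(u,\cT_q\varphi)-\cF(\cT_q\varphi)-\int_A\nabla u:\nabla\cT_q\varphi-\xi_\varphi\cdot\nabla H .
\end{equation}
By Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C\|u\|N$, the right-hand side is at most $C(1+\|u\|)(1+N)\|\nabla\varphi\|$, with $C$ depending on $\bar q$. Hence $(\mathsf Mv)'\in L^2(\cV')$. Conversely, \eqref{fixed} implies \eqref{weak}, since every test field has the form $\cT_q\varphi(t)$ with $\varphi\in L^2(\cV)\cap H^1(\cH)$.

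\emph{Energy identity.} We claim that $v$ is continuous in $\cH$ and that
\begin{equation}\label{LM}
\frac d{dt}(\mathsf Mv,v)=2\big((\mathsf Mv)',v\big)-(\mathsf M'v,v).
\end{equation}
This is the Lions--Magenes argument. Extend $v$ and $\mathsf M$ by reflection at the endpoints, and let $v_\varepsilon$ be the mollification of $v$ in time. As $\mathsf M$ is Lipschitz in time, Friedrichs' commutator lemma gives $(\mathsf Mv_\varepsilon-(\mathsf Mv)_\varepsilon)'\to0$ in $L^2(\cH)$. Thus $(\mathsf Mv_\varepsilon)'\to(\mathsf Mv)'$ in $L^2(\cV')$. Identity \eqref{LM} for the differences $v_\varepsilon-v_{\varepsilon'}$ shows that $v_\varepsilon$ converges uniformly in $\cH$, and we pass to the limit in \eqref{LM} for $v_\varepsilon$.

Since $\partial\Omega$ moves with the divergence-free field $u$, Reynolds' formula gives, for fixed $\varphi\in\cV$,
\[
(\mathsf M'\varphi,\varphi)=2\int_{\Omega(q)}\cT_q\varphi\cdot(\partial_t+u\cdot\nabla)\cT_q\varphi .
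\]
At $\varphi=v(t)$ this equals $2\cI(u,\cT_q\varphi)$. So \eqref{fixed} and \eqref{LM} yield $E'+N^2=-\cF(u)$.

\emph{Existence.} Take $\bar q=q_0$ and a basis $(\varphi_j)$ of $\cV$ made of smooth, compactly supported fields. Let $(q_n,v_n)$ be the Galerkin approximations of \eqref{fixed} and $q'=\xi_v$. They satisfy the same energy identity, hence \eqref{energy}. They therefore exist on a common time interval, with $q_n$ uniformly Lipschitz and $v_n$ bounded in $L^\infty(\cH)\cap L^2(\cV)$. By \eqref{fixed}, each sequence $(\mathsf M(q_n)v_n,\varphi_j)$ is equicontinuous. Along a subsequence, $q_n$ converges uniformly and $v_n(t)$ converges weakly in $\cH$ for every $t$. With the bound in $L^2(\cV)$ and Rellich's theorem, $v_n$ converges strongly in $L^2(L^2_{\rm loc})$. This allows us to pass to the limit in \eqref{fixed}.

\emph{Continuation.} Suppose that $T<\infty$ and that $E$ and $1/\dd$ are bounded on $[0,T)$. Then $q$ is Lipschitz and has a limit $q(T)\in\cA$, and $N\in L^2(0,T)$ by \eqref{energy}. The continuity argument above applies up to $T$, and we restart from $u(T)\in\cH(q(T))$. \qed

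\section{The sign condition at the walls}\label{app:example}

We give a potential that satisfies (H1)--(H2) and for which the body does not return to equilibrium. Choose $h_0\in(L-1,L-e)$ and $\theta_0=n\pi$, so that $q_0=(h_0,\theta_0)\in\cA$. Put $\varepsilon=h_0/\theta_0$ and take the integer $n$ so large that
\[
\gamma:=\varepsilon(\theta_0-\pi/2)-(L-1)>0 .
\]
Let
\[
H(h,\theta)=M(h-\varepsilon\theta)^2+\theta^2,\qquad M>\theta_0^2/\gamma^2 .
\]
This is a positive definite quadratic form, so (H1) and (H2) hold.

Take $p=0$, a case that \cite{BHPS} explicitly includes, and release the body from $q_0$ with body and fluid at rest. By \eqref{energy}, $H(q(t))\le H(q_0)=\theta_0^2$. An admissible position with $\theta=\theta_0-\pi/2$ has $b=1$ and $h<L-1$, and therefore $H>M\gamma^2>\theta_0^2$. Hence $\theta(t)>\theta_0-\pi/2$ as long as the solution exists, and $q(t)$ cannot tend to $0$. The spring holds the body so close to the wall that it has no room to turn back.

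\end{document}
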